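\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Qd}{\mathbb{Q}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Non-singular $\mathbb{Z}^d$-actions: an entropy theorem and the critical dimensions of subactions}
\author{Claude}
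\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all relations between the critical dimensions of an ergodic non-singular $\Zd$-action and those of its subactions. They are the linear inequalities for the entropy of a random vector in $\Zd$, together with a volume bound, and every family of dimensions obeying them occurs in every non-atomic orbit equivalence class other than type $\mathrm{II}_1$. For the generators this gives an explicit list of inequalities and answers a question of Dooley and Jarrett. For the coordinate subactions no finite list of linear inequalities suffices when $d\geq4$, and for the directions in $\Z^2$ a natural comparison is equivalent to the arithmetic Kakeya conjecture. We also find every way in which the critical dimension of a $\Z^2$-action can depend on the shape of the summing rectangles.
\end{abstract}

\section{Introduction}

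Let $\Zd$ act non-singularly and ergodically on a standard probability space $(X,\mu)$. The action need not be free. For $u\in\Zd$ and a finite set $K\subset\Zd$ write
$$\omega_u=\frac{d\mu\circ u}{d\mu}\qquad\text{and}\qquad S_K(x)=\sum_{u\in K}\omega_u(x).$$
The sums $S_K$ are the denominators in the non-singular ergodic theorem, which is due to Hurewicz for $d=1$, to Hochman \cite{Hoch1} for balls of norms and to Dooley and Jarrett \cite{DJ} for rectangles; see \cite{Hoch2,Jar} for other groups. If $\mu$ is invariant then $S_K=|K|$. In general the growth is slower, and Mortiss \cite{Mort} and Dooley and Mortiss \cite{DM} used its exponent to distinguish actions.

\begin{defn}
Let $0\in K_1\subseteq K_2\subseteq\dots$ be finite subsets of $\Zd$ with $|K_n|\to\infty$. The \emph{lower} and \emph{upper critical dimensions} with respect to $(K_n)$ are
$$\alpha=\essinf_{x}\,\liminf_{n\to\infty}\frac{\log S_{K_n}(x)}{\log|K_n|}\qquad\text{and}\qquad\beta=\esssup_{x}\,\limsup_{n\to\infty}\frac{\log S_{K_n}(x)}{\log|K_n|}.$$
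If they are equal we say that the \emph{critical dimension} exists, and denote it by $\gamma$.
\end{defn}

For a product odometer these numbers are limits of averaged coordinate entropies \cite{DM}, which suggests viewing them as a non-singular form of entropy. We show that this view is exact for every $\Zd$-action, and for all of its subactions at once.

Fix \emph{weights} $c_1,\dots,c_d>0$ and put
$$B_n=\Zd\cap\prod_{i=1}^d[-n^{c_i},n^{c_i}].$$
From now on $\alpha,\beta,\gamma$ refer to this sequence. For a primitive vector $v\in\Zd$ let $\alpha(v),\beta(v)$ be the dimensions with respect to $\{jv:|j|\leq n\}$, and write $\alpha_i,\beta_i,\gamma_i$ for those of the generator $e_i$. Dooley and Jarrett proved that for a product of $d$ transformations, each having a critical dimension,
\begin{align}\label{DJformula}
\gamma=\frac{\sum_i c_i\gamma_i}{\sum_i c_i}.
\end{align}
They asked whether this extends to other actions and, more generally, how the dimension of an action is related to those of its generators \cite[Section 4]{DJ}. Examples relating the sums of a $\Z^2$-action to the recurrence of its generators are discussed in \cite{AKW}, but we know of no general result. Our first theorem is a complete answer. Rescaling the weights does not affect the dimensions, so we normalise them.

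\begin{theorem}\label{gen}
Suppose $\sum_ic_i=1$. Real numbers $\alpha,\beta,\alpha_i,\beta_i$ are the critical dimensions of some ergodic non-singular $\Zd$-action and its generators if and only if $\alpha\leq\beta$, $0\leq\alpha_i\leq\beta_i\leq1$ for each $i$, and
\begin{align*}
\sum_ic_i\alpha_i&\leq\alpha\leq1-\max_ic_i(1-\alpha_i),\\
\max_j\Big(c_j\beta_j+\sum_{i\neq j}c_i\alpha_i\Big)&\leq\beta\leq1-\max_ic_i(1-\beta_i).
\end{align*}
\end{theorem}

So the weighted average in (\ref{DJformula}) is always a lower bound, and the $\gamma_i$ determine $\gamma$ precisely when at most one of them is less than $1$.

Theorem \ref{gen} comes from a description of all subactions simultaneously. For each weight $a$ let $E_a\subseteq\Qd$ be spanned by the $e_i$ with $c_i=a$. Call a subspace $V\subseteq\Qd$ \emph{graded} if $V=\bigoplus_a(V\cap E_a)$, and in that case put $w(V)=\sum_aa\dim(V\cap E_a)$. Let $\cL$ be the countable set of graded subspaces. It always contains the coordinate subspaces. For \emph{cubes}, meaning $c_1=\dots=c_d=1$, it contains every subspace and $w(V)=\dim V$. For $n\geq2$ define
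$$\delta_n^x(V)=\frac{\log S_{V\cap B_n}(x)}{\log n},\qquad V\in\cL,$$
and give the functions on $\cL$ the topology of pointwise convergence. Since $|V\cap B_n|$ is comparable to $n^{w(V)}$, the limit points of $\delta_n^x(V)/w(V)$ give the critical dimensions of the subaction of $V\cap\Zd$.

A \emph{random vector} will always take finitely many values in $\Zd$. For a random vector $\xi$ we write $\xi+V$ for its coset modulo $V$, and use Shannon entropy to define
$$h_\xi(V)=H(\xi\mid\xi+V)=H(\xi)-H(\xi+V).$$

\begin{defn}
Let $\cE$ be the set of functions $\delta:\cL\to\mathbb{R}$ which satisfy every inequality $\sum_Va_V\delta(V)\geq0$, with finitely many terms, that holds for all the functions $h_\xi$. Let $\cD$ be the set of $\delta\in\cE$ which also satisfy the volume bound
\begin{align}\label{vol}
\delta(\Qd)-\delta(V)\leq w(\Qd)-w(V)\qquad\text{for all }V\in\cL.
\end{align}
\end{defn}

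The set $\cD$ is convex, and it is compact because its elements satisfy $0=\delta(0)\leq\delta(V)\leq\delta(\Qd)\leq w(\Qd)$. The following is our main result.

\begin{theorem}\label{main}
\begin{enumerate}[\normalfont(a)]
\item For every ergodic non-singular $\Zd$-action there is a set $\Lambda$ which is the set of limit points of $(\delta_n^x)$ for a.e.\ $x$. It is an invariant of metric isomorphism, and is a non-empty compact connected subset of $\cD$.
\item Every non-empty compact connected subset of $\cD$ arises in this way from a free ergodic action. The action may be chosen orbit equivalent to any prescribed ergodic non-singular transformation of a non-atomic standard space which has no equivalent invariant probability.
\end{enumerate}
\end{theorem}

We call $\Lambda$ the \emph{critical set}. The last restriction in (b) is needed, since an invariant probability forces $\Lambda=\{w\}$. Part (a) rests on a sharper statement, theorem \ref{entropy}, which identifies the numbers $\log S_{V\cap B_n}(x)$ with entropies up to an error $O(\log\log n)$.

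Beyond the generators the relations become much more intricate. Let $\mathcal{A}_d$ be the closure of the set of joint entropy functions $I\mapsto H((\xi_i)_{i\in I})$ on the subsets of $\{1,\dots,d\}$. This is a convex cone. For $d\leq3$ it consists of the non-decreasing submodular functions vanishing on $\emptyset$ \cite{ZY}, and for $d\geq4$ it is not polyhedral \cite{Mat}.

\begin{cor}\label{coord}
Sum over cubes, and consider the actions for which the subaction of each $\Z^I$, $\emptyset\neq I\subseteq\{1,\dots,d\}$, has a critical dimension $\gamma_I$. Put $\gamma_\emptyset=0$. The functions $h(I)=d\gamma-|I^c|\gamma_{I^c}$ which occur are exactly the $h\in\mathcal{A}_d$ with $h(\{i\})\leq1$ for all $i$. In particular the possible families $(\gamma_I)$ form a polytope if and only if $d\leq3$.
\end{cor}

By a recent preprint of Yashfe \cite{Yas} membership of integer vectors in the cones $\mathcal{A}_d$ is undecidable, so no algorithm decides whether a rational family $(\gamma_I)$ occurs.

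Already in $\Z^2$ the other directions lead to a well known problem. The \emph{arithmetic Kakeya conjecture} of Katz and Tao \cite{KT}, in the entropy form given in \cite{GR}, asserts that for each line $L\subset\Q^2$ through $0$ and each $\epsilon>0$ there are lines $L_1,\dots,L_k$ through $0$, different from $L$, such that
\begin{align}\label{AK}
H(\xi+L)\leq(1+\epsilon)\max_jH(\xi+L_j)
\end{align}
for every random vector $\xi$ in $\Z^2$. It implies that Kakeya sets have full upper Minkowski dimension in every Euclidean space. We do not settle it, but we show it is a statement about commuting transformations.

\begin{cor}\label{kakeya}
The following are equivalent, where $v$ and $v'$ range over primitive vectors.
\begin{enumerate}[\normalfont(i)]
\item The arithmetic Kakeya conjecture holds.
\item Every ergodic non-singular $\Z^2$-action has $\alpha(v)\geq\inf_{v'\neq\pm v}\alpha(v')$ for all $v$.
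\item No such action has a direction $v$ with $\beta(v)=0$ and $\inf_{v'\neq\pm v}\alpha(v')>0$.
\end{enumerate}
\end{cor}

Dooley and Jarrett also asked how the dimension depends on the summing sequence. For their product actions $(\sum_ic_i)\gamma$ is a linear function of the weights. In the plane linearity is replaced in general by concavity.

\begin{theorem}\label{shape}
Consider the ergodic non-singular $\Z^2$-actions whose critical dimension $\gamma(c_1,c_2)$ exists for every choice of weights. The functions $D(c_1,c_2)=(c_1+c_2)\gamma(c_1,c_2)$ which occur are exactly those which are concave, homogeneous of degree one, and non-decreasing and $1$-Lipschitz in each variable.
\end{theorem}

Entropy inequalities are known to govern other notions of size, such as Kolmogorov complexity \cite{HRSV} and the dimensions of coordinate projections of sets \cite{Shen}, and theorem \ref{main} is in that tradition. In section \ref{sec:ent} we combine the transference principle, as used in \cite{Hoch1,DJ}, with the idea of splitting a set into nearly uniform parts \cite{ANSTV}. No pointwise ergodic theorem is needed. In section \ref{sec:real} the main difficulty is to fit a given entropy function into a rectangle of the optimal size. For this we use a random projection, in the manner of Kaufman \cite{Kau} and of Green and Ruzsa \cite{GR}, followed by the type classes of Chan and Yeung \cite{CY}. The actions themselves are variants of the $(C,F)$-construction \cite{Dan}. The remaining results are deduced in section \ref{sec:app}.

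\section{The entropy theorem}\label{sec:ent}

A \emph{rectangle} is a set $B=\Zd\cap\prod_i[-s_i,s_i]$ with $s_i\in\mathbb{N}_0$. We write $Q(B)=\Zd\cap\prod_i[0,s_i]$, so that $Q(B)-Q(B)=B$. For measurable $A\subseteq X$ let $\nu_x^A$ be the measure on $\Zd$ with mass $1_A(ux)\omega_u(x)$ at $u$, and let $S_K^A(x)=\nu_x^A(K)$. We omit $A$ when $A=X$. After discarding an invariant null set the cocycle identity holds everywhere, and we have
\begin{align}\label{transfer}
S_K^A(ux)=\frac{\nu_x^A(u+K)}{\omega_u(x)}\qquad\text{and}\qquad\int f(ux)\omega_u(x)\,d\mu(x)=\int f\,d\mu
\end{align}
for measurable $f\geq0$. In particular $\int\nu_x^A(K)\,d\mu=|K|\mu(A)$.

\subsection{Comparing sums}

\begin{lem}\label{compare}
Let $B\subseteq B'$ be rectangles, $V$ a subspace and $A\subseteq X$ measurable. Then
$$\int_A\frac{S_{V\cap B'}}{S^A_{V\cap B}}\,d\mu\leq3^d\,\frac{|B'|}{|B|}.$$
\end{lem}

\begin{proof}
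Let $Q=Q(B)$. By (\ref{transfer}) the left hand side equals
$$\frac1{|Q|}\int\sum_{u\in Q,\ ux\in A}\omega_u(x)\,\frac{\nu_x(u+(V\cap B'))}{\nu_x^A(u+(V\cap B))}\,d\mu(x).$$
If $u\in Q$ lies in the coset $\Gamma$ of $V$, then $u+(V\cap B)\supseteq\Gamma\cap Q$ and $u+(V\cap B')\subseteq\Gamma\cap(Q+B')$. The terms with $u\in\Gamma$ therefore add up to at most $\nu_x(\Gamma\cap(Q+B'))$. Summing over $\Gamma$ and integrating gives the bound $|Q+B'|/|Q|$, which is at most $3^d|B'|/|B|$.
\end{proof}

\begin{cor}\label{robust}
Let $V\in\cL$.
\begin{enumerate}[\normalfont(i)]
\item For a.e.\ $x\in A$ the logarithms of $S^A_{V\cap B_n}(x)$, $S_{V\cap B_n}(x)$ and $S_{V\cap B_{2n}}(x)$ differ by $O(\log\log n)$.
\item Replacing $\mu$ by an equivalent probability changes $\delta_n^x(V)$ by $o(1)$ for a.e.\ $x$.
\end{enumerate}
\end{cor}

\begin{proof}
The ratios $|B_{4n}|/|B_n|$ are bounded. By lemma \ref{compare}, Markov's inequality and the Borel--Cantelli lemma, for a.e.\ $x\in A$ and all large $m$
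$$S_{V\cap B_{2^{m+2}}}(x)\leq m^2S^A_{V\cap B_{2^m}}(x).$$
When $2^m\leq n<2^{m+1}$ the three sums in (i) lie between the two sums displayed, which proves (i).

If the new measure has density $\phi$ then its derivatives are $\omega_u(x)\phi(ux)/\phi(x)$. On $A=\{M^{-1}\leq\phi\leq M\}$ the sums $S^A_K$ for the two measures differ by a factor of at most $M^2$. Apply (i) to both measures and let $M\to\infty$.
\end{proof}

\subsection{Random vectors from orbits}

Given a subspace $V$ and a rectangle $B'$, tile $\Zd$ by translates of $Q(B')$ along the lattice $\prod_i(s_i'+1)\Z$. Let $\cP(V,B')$ be the partition of $\Zd$ into the intersections of these tiles with the cosets of $V$. We write $H(\xi\mid\cP)$ for the entropy of $\xi$ given the atom of $\cP$ containing it.

\begin{prop}\label{model}
Let $B$ be a rectangle and $\mu(A)>0$. There are a point $x\in X$ and a random vector $\xi$ in $Q(B)$, with $\xi x\in A$ for all values of $\xi$, such that
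$$0\leq\E\log S_{V\cap B'}(\xi x)-H(\xi\mid\cP(V,B'))\leq\log\frac{9^d}{\mu(A)}$$
for every subspace $V$ and every rectangle $B'\subseteq B$.
\end{prop}

\begin{proof}
Let $Q=Q(B)$. Since $|Q+B|\leq3^d|Q|$, comparing integrals shows that there is an $x$ with
$$\nu_x^A(Q)\geq3^{-d}\mu(A)\,\nu_x(Q+B)>0.$$
Let the law of $\xi$ be the normalised restriction of $\nu_x^A$ to $Q$. Put $K=V\cap B'$, and let $P(u)$ be the intersection of $Q$ with the atom of $\cP(V,B')$ containing $u$. Then
$$H(\xi\mid\cP(V,B'))=\E\log\frac{\nu_x^A(P(\xi))}{\omega_\xi(x)},$$
so by (\ref{transfer}) the difference to be estimated is
$$\E\log\frac{\nu_x(\xi+K)}{\nu_x^A(P(\xi))}.$$
It is non-negative because $P(\xi)\subseteq\xi+K$. By Jensen's inequality it is at most
$$\log\frac{\sum_P\nu_x(P+K)}{\nu_x^A(Q)},$$
where $P$ runs over the distinct sets $P(u)$, $u\in Q$. If $z\in P+K$ then $P$ lies in the coset $z+V$ and in one of the at most $3^d$ tiles meeting $z+B'$. Also $P+K\subseteq Q+B$. Hence the numerator is at most $3^d\nu_x(Q+B)$, and the choice of $x$ completes the proof.
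\end{proof}

When $B'=B$ the vector $\xi$ lies in a single tile, and the conditional entropy is $h_\xi(V)$.

\begin{theorem}[The entropy theorem]\label{entropy}
Let $\cF\subseteq\cL$ be finite. For a.e.\ $x$ there are random vectors $\xi_n$ in $B_n$, depending on $x$, such that
$$\log S_{V\cap B_n}(x)=h_{\xi_n}(V)+O(\log\log n)\qquad\text{for all }V\in\cF.$$
\end{theorem}

\begin{proof}
By corollary \ref{robust} it is enough to treat $n=2^m$. The set where $S_{B_n}>m^2|B_n|$ has measure at most $m^{-2}$. Partition its complement according to the integer parts of the numbers $\log S_{V\cap B_n}$, $V\in\cF$. These numbers lie in $[0,Cm]$ for a constant $C$, so there are at most $N=(Cm+1)^{|\cF|}$ parts. Discard those of measure less than $m^{-2}N^{-1}$. Altogether we have removed measure at most $2m^{-2}$, so for a.e.\ $x$ and all large $m$ the point $x$ lies in a surviving part $A$.

Apply proposition \ref{model} to $A$ with $B'=B=B_n$. Each function $\log S_{V\cap B_n}$ varies by at most $1$ on $A$, so the resulting vector $\xi$ satisfies
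$$|\log S_{V\cap B_n}(x)-h_\xi(V)|\leq1+\log(9^dm^2N)=O(\log m).\qedhere$$
\end{proof}

\subsection{The critical set}

A graded subspace $V$ is the common kernel of finitely many integer linear forms, of which $\dim E_a-\dim(V\cap E_a)$ involve only the coordinates of weight $a$. We fix such forms for each $V$, and call them its \emph{defining forms} of weight $a$.

\begin{lem}\label{cone}
\begin{enumerate}[\normalfont(i)]
\item If $\xi_j$ is a random vector in $B_{n_j}$ and $n_j\to\infty$, then the sequence $h_{\xi_j}/\log n_j$ has limit points and they all lie in $\cD$.
\item If $\delta\in\cE$ and $\cF\subseteq\cL$ is finite, then $\delta$ can be approximated on $\cF$ by functions $th_\xi$ with $t>0$.
\end{enumerate}
\end{lem}

\begin{proof}
A form of weight $a$ takes $O(n^a)$ values on $B_n$. So for $\xi$ in $B_n$
\begin{align}\label{cosets}
h_\xi(\Qd)-h_\xi(V)=H(\xi+V)\leq(w(\Qd)-w(V))\log n+O_V(1).
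\end{align}
This gives (\ref{vol}) in the limit, and with $V=0$ it shows that the sequence is bounded. As $\cE$ is a closed cone, (i) follows.

By the separation theorem the restriction of $\delta$ to $\cF$ lies in the closed convex cone generated by the $h_\xi$. If $\xi$ and $\xi'$ are independent and $M$ is a large integer, then for $V\in\cF\cup\{0\}$ the coset of $\xi+M\xi'$ determines those of $\xi$ and $\xi'$. Thus $h_{\xi+M\xi'}=h_\xi+h_{\xi'}$ on $\cF$. Every positive rational combination of functions $h_\xi$ is therefore of the form $th_\xi$ on $\cF$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}(a)]
Apply theorem \ref{entropy} to all finite families $\cF$. Together with (\ref{cosets}) it shows that for a.e.\ $x$ the sequence $(\delta_n^x)$ is bounded, and that its set $\Lambda(x)$ of limit points lies in $\cD$. By corollary \ref{robust}(i) we have $\delta_{n+1}^x-\delta_n^x\to0$, so the non-empty compact set $\Lambda(x)$ is connected.

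Since $\Zd$ is abelian, $\omega_u(vx)$ is the derivative of $u$ at $x$ with respect to the measure $\mu\circ v$. Corollary \ref{robust}(ii) then gives $\delta_n^{vx}-\delta_n^x\to0$. Fix a metric for pointwise convergence. For each $\delta\in\cD$ the distance from $\delta$ to $\Lambda(x)$ is an invariant measurable function, and so is a.e.\ constant. Letting $\delta$ run over a countable dense subset of $\cD$, we see that $\Lambda(x)$ is a.e.\ constant. Invariance under metric isomorphism is again corollary \ref{robust}(ii).
\end{proof}

\section{Actions with prescribed critical set}\label{sec:real}

\subsection{Digit sets}

The definition of $\cE$ places no restriction on the size of the random vectors. The next proposition shows that (\ref{vol}) is the only obstruction to fitting them into our rectangles, and that they can be made uniform.

\begin{prop}\label{digits}
Let $\delta\in\cD$, let $\cF\subseteq\cL$ be finite and let $\epsilon>0$. There are arbitrarily large $\ell$ and non-empty finite sets $C\subset\Zd$ such that every $y\in C$ satisfies $|y_i|\leq\epsilon e^{c_i\ell}$ for all $i$, and
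$$\Big|\log|C\cap(y+V)|-\ell\,\delta(V)\Big|\leq\epsilon\ell\qquad\text{for all }V\in\cF.$$
\end{prop}

\begin{proof}
We may assume $0\in\cF$. Fix a small $\theta>0$. By lemma \ref{cone}(ii) there are $\xi$ and $t>0$ with $|th_\xi-\delta|\leq\theta$ on all the subspaces $V+W$, where $V\in\cF$ and $W$ is a coordinate subspace.

We first claim that for $V\in\cF$ and \emph{every} graded $V'\supseteq V$
\begin{align}\label{lip}
tH(\xi+V)\leq tH(\xi+V')+w(V')-w(V)+2\theta.
\end{align}
Choose a coordinate subspace $W$ with $V'\oplus W=\Qd$. Then $V'\cap(V+W)=V$, so the cosets of $\xi$ modulo $V'$ and $V+W$ determine its coset modulo $V$. Moreover, by (\ref{vol}),
$$tH(\xi+(V+W))\leq\delta(\Qd)-\delta(V+W)+2\theta\leq w(V')-w(V)+2\theta.$$
Subadditivity of entropy now gives (\ref{lip}).

\medskip\noindent\emph{Compression.} Let $\ell$ be large, $N=\lfloor t\ell\rfloor$, and let $\xi_1,\dots,\xi_N$ be independent copies of $\xi$. For each $j\leq N$ and each weight $a$ choose $\lambda_{j,a}$ uniformly from $\{1,\dots,\lceil e^{a\ell}\rceil\}$, all independently. Let $G_j$ act on $E_a$ as multiplication by $\lambda_{j,a}$. For each outcome $\lambda$ we obtain a random vector
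$$\eta=\sum_{j=1}^NG_j\xi_j,\qquad\text{with coordinates }\eta_i=O(\ell e^{c_i\ell}).$$
The $G_j$ preserve graded subspaces, so $H(\eta+V)\leq NH(\xi+V)$ for every $\lambda$. We show that on average little is lost.

Fix $V\in\cF$ and $z_1,\dots,z_N\in\Zd$, and let $V'$ be the smallest graded subspace containing $V$ and the $z_j$. For each $a$ we can select $\dim(V'\cap E_a)-\dim(V\cap E_a)$ indices $j$ for which the $E_a$-components of the $z_j$ are linearly independent modulo $V\cap E_a$. Given the remaining multipliers, at most one choice of the selected $\lambda_{j,a}$ puts $\sum_jG_jz_j$ in $V$. Hence
\begin{align}\label{collide}
\Prob_\lambda\Big(\sum_jG_jz_j\in V\Big)\leq e^{-\ell(w(V')-w(V))}.
\end{align}
Let $(\xi_j')$ be an independent copy of $(\xi_j)$, giving $\eta'$ with the same $\lambda$. Conditionally on $(\xi_j)$, let $q$ be the probability that $\eta'-\eta\in V$, and let $p(V')$ be the probability that $\xi_j'-\xi_j\in V'$ for all $j$. Then $H(\eta+V)=\E(-\log q)$, and (\ref{collide}) gives
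$$\E_\lambda\,q\leq\sum_{V'}p(V')\,e^{-\ell(w(V')-w(V))}.$$
Here $V'$ runs over the graded subspaces generated by $V$ and some differences of values of $\xi$. This is a finite collection which does not depend on $\ell$. By the law of large numbers $-N^{-1}\log p(V')\to H(\xi+V')$ in $L^1$. So Jensen's inequality and (\ref{lip}) yield
\begin{align*}
\E_\lambda H(\eta+V)&\geq\min_{V'}\big(NH(\xi+V')+\ell(w(V')-w(V))\big)-o(\ell)\\
&\geq NH(\xi+V)-2\theta\ell-o(\ell).
\end{align*}
The losses $NH(\xi+V)-H(\eta+V)$ are non-negative, so for large $\ell$ there is a $\lambda$ for which their sum over $\cF$ is at most $3|\cF|\theta\ell$. For this $\lambda$ we have $|h_\eta-\ell\delta|\leq(3|\cF|+2)\theta\ell$ on $\cF$.

Choose $0<\epsilon'\leq\epsilon/2$ with $4\epsilon'\|f\|_1\leq1$ for all defining forms $f$ of members of $\cF$, where $\|f\|_1$ is the sum of the absolute values of the coefficients. Take $\theta$ small, take $\ell$ large, and then replace $\ell$ by $\ell+\sqrt\ell$. We obtain
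$$|\eta_i|\leq\epsilon'e^{c_i\ell}\quad\text{for all }i,\qquad|h_\eta-\ell\delta|<\epsilon\ell/2\quad\text{on }\cF.$$
After a small perturbation we may also assume that the law of $\eta$ is rational.

\medskip\noindent\emph{Uniformisation.} Let $m$ be a large multiple of the denominators of this law, and let $G$ act on $E_a$ as multiplication by $\lfloor e^{a\ell}\rfloor$. Let $C$ consist of the points $\sum_{j=0}^{m-1}G^jy^{(j)}$, where $(y^{(j)})$ is a word in which each value of $\eta$ occurs with frequency exactly equal to its probability. The $i$-th coordinate of such a point is at most $2\epsilon'e^{c_im\ell}$ in absolute value.

A defining form of weight $a$, applied to a difference of two values of $\eta$, gives an integer of absolute value less than $\lfloor e^{a\ell}\rfloor$. A sum $\sum_jb_j\lfloor e^{a\ell}\rfloor^j$ with such coefficients vanishes only if they all vanish. So for $V\in\cF$ two words give congruent points modulo $V$ exactly when they are congruent letter by letter. In particular distinct words give distinct points, and for every $y\in C$
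$$|C\cap(y+V)|=\prod_{\Gamma}\frac{(m\,\Prob(\eta\in\Gamma))!}{\prod_{z\in\Gamma}(m\,\Prob(\eta=z))!}=\exp\big(mh_\eta(V)+O(\log m)\big),$$
where $\Gamma$ runs over the cosets of $V$. For large $m$ the proposition holds with $m\ell$ in place of $\ell$.
\end{proof}

\subsection{From digits to actions}

Let $C_1,C_2,\dots$ be non-empty finite subsets of $\Zd$, and give $Y=\prod_kC_k$ the product of the uniform measures. Write $y\sim y'$ if $y_k=y_k'$ for all but finitely many $k$, and in that case put $\sigma(y,y')=\sum_k(y_k'-y_k)$.

\begin{lem}\label{build}
Suppose $\sigma(y,y')\neq0$ whenever $y\sim y'$ and $y\neq y'$. Let $T$ be an invertible non-singular transformation of a standard probability space $Z$, and $\kappa$ an integer valued Borel cocycle on $\sim$. Then there is a free non-singular $\Zd$-action on a standard probability space $X\supseteq X_0=Y\times Z$ with the following properties.
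\begin{enumerate}[\normalfont(i)]
\item The translates of $X_0$ cover $X$, and $\mu$ restricts to a multiple of the product measure on $X_0$.
\item We have $u(y,z)\in X_0$ exactly when $u=\sigma(y,y')$ for some $y'\sim y$, and then $u(y,z)=(y',T^{\kappa(y,y')}z)$.
\end{enumerate}
\end{lem}

\begin{proof}
In $\Zd\times Y\times Z$ identify $(u,y,z)$ with $(u-\sigma(y,y'),y',T^{\kappa(y,y')}z)$ whenever $y\sim y'$, and let $X$ be the quotient. By hypothesis each class meets each sheet $\{u\}\times Y\times Z$ at most once. Enumerate the sheets, beginning with $u=0$, and keep the first representative of each class. This identifies $X$ with a Borel set containing the first sheet $X_0$. Give the $j$-th sheet $2^{-j}$ times the product measure, restrict to $X$ and normalise. The identifications are non-singular, so translation in the first coordinate induces a non-singular action. It is free because $\sigma(y,y)=0$, and (i) and (ii) are immediate.
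\end{proof}

If $Z$ is a point then the action is ergodic by the zero-one law. It also preserves an equivalent $\sigma$-finite measure, and $S_K^{X_0}(y)$ is the number of $y'$ with $\sigma(y,y')\in K$.

\begin{proof}[Proof of theorem \ref{main}(b)]
Let $\Lambda\subseteq\cD$ be non-empty, compact and connected. If the prescribed transformation is of type $\mathrm{III}$ we take it as $(Z,T)$, and if it is of type $\mathrm{II}_\infty$ we let $Z$ be a point. By the Borel--Cantelli lemma there are constants $M_i\geq1$ such that for a.e.\ $z$ and all large $i$ the derivatives of $T^j$ at $z$, $|j|\leq i$, lie in $[M_i^{-1},M_i]$.

\medskip\noindent\emph{The digits.} Concatenating finer and finer chains in $\Lambda$, we find $\delta^{(1)},\delta^{(2)},\ldots\in\Lambda$ with $\delta^{(i+1)}-\delta^{(i)}\to0$ whose set of limit points is $\Lambda$. Let $\cF_i$ be finite families increasing to $\cL$. Apply proposition \ref{digits} to $\delta^{(i)}$, $\cF_i$ and $\epsilon^{(i)}=1/(32+i)$ to get $C^{(i)}$ and $\ell^{(i)}$, with $\ell^{(i)}$ so large that $\epsilon^{(i)}e^{a\ell^{(i)}}\geq1$ for every weight $a$.

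The $i$-th \emph{block} consists of one copy of $\{0,e_1\}$, which we call a \emph{coin}, followed by many copies of $C^{(i)}$. Each of these sets is assigned the length $\ell^{(i)}$ and the parameter $\epsilon^{(i)}$. We use so many copies that the total length $\tau_i$ of the first $i$ blocks satisfies
\begin{align}\label{long}
\tau_i\geq i\big(\tau_{i-1}+\ell^{(i)}+\ell^{(i+1)}+\log M_{i+1}\big).
\end{align}
List all these sets in order as $C_1,C_2,\dots$, with lengths $\ell_k$ and parameters $\epsilon_k$. Put $t_k=\sum_{j<k}\ell_j$, so that $t_{k+1}/t_k\to1$ by (\ref{long}). Let $G_k$ act on $E_a$ as multiplication by $\lceil e^{at_k}\rceil$. We will apply lemma \ref{build} to the sets $G_kC_k$. We identify their product with $\prod_kC_k$, so that $\sigma(y,y')=\sum_kG_k(y_k'-y_k)$. Let $\kappa(y,y')$ be the number of coins changed from $0$ to $e_1$ minus the number changed from $e_1$ to $0$.

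The $r$-th coordinate of $G_j(y_j'-y_j)$ is at most $4\epsilon_je^{c_rt_{j+1}}$ in absolute value, and $e^{c_r\ell_j}\geq2$. Hence
\begin{align}\label{small}
\Big|\Big(\sum_{j<k}G_j(y_j'-y_j)\Big)_r\Big|\leq\theta_ke^{c_rt_k},\qquad\text{where }\theta_k=4\sum_{j<k}2^{j+1-k}\epsilon_j.
\end{align}
Note that $\theta_k\leq1/4$ and $\theta_k\to0$. If $k$ is the last place where $y$ and $y'$ differ, it follows that $|\sigma(y,y')_r|\geq\frac34e^{c_rt_k}$ for some $r$. So the lemma applies. Furthermore $\sigma(y,y')$ lies in
$$R_k=\Zd\cap\prod_r\big[-\tfrac12e^{c_rt_k},\tfrac12e^{c_rt_k}\big]$$
if and only if $y_j=y_j'$ for all $j\geq k$.

\medskip\noindent\emph{The orbit equivalence class.} If $Z$ is a point then the action is ergodic, is non-atomic because of the coins, and preserves a $\sigma$-finite measure. Since $|C_j|\leq\frac12e^{w(\Qd)\ell_j}$, the number $\prod_{j<k}|C_j|$ of returns to $X_0$ along $R_k$ is $o(|R_k|)$. The mean ergodic theorem shows that the invariant measure is infinite, so the type is $\mathrm{II}_\infty$.

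Otherwise, consider an invariant function on the Maharam extension and restrict it to $Y\times Z\times\mathbb{R}$. Changing finitely many digits which are not coins, or permuting finitely many coins, preserves the measure and has $\kappa=0$. By the Kolmogorov and Hewitt--Savage zero-one laws the function does not depend on $y$. Changing one coin then shows that it is invariant under the Maharam extension of $T$. Conversely every such function gives an invariant function for our action. So the action is ergodic and has the same associated flow as $T$.

Orbit relations of $\Zd$-actions are hyperfinite \cite{CFW}. By Krieger's classification \cite{Kri}, two ergodic hyperfinite relations are isomorphic if both are of type $\mathrm{II}_\infty$, or if they are of type $\mathrm{III}$ with isomorphic associated flows. In either case we have the required orbit equivalence.

\medskip\noindent\emph{The critical set.} Fix $V\in\cL$. If every $y_j'-y_j$ lies in $V$ then so does $\sigma(y,y')$. Conversely suppose $\sigma(y,y')\in V$, and that $k$ is the last place with $y_k'-y_k\notin V$. Some defining form $f$ of $V$, of weight $a$ say, does not vanish on $y_k'-y_k$. Applying it to $\sigma(y,y')$ and using (\ref{small}) gives $e^{at_k}\leq\|f\|_1\theta_ke^{at_k}$. This bounds $k$ in terms of $V$ alone. Consequently
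$$\log|\{y':\sigma(y,y')\in V\cap R_k\}|=\sum_{j<k}\log|C_j\cap(y_j+V)|+O_V(1).$$
Let $k$ lie in block $i+1$. By (\ref{long}) the coins and the first $i-1$ blocks contribute $o(t_k)$, both to this sum and to $t_k$. By the choice of the $C^{(i)}$ the sum is therefore
$$\tau_i\,\delta^{(i)}(V)+(t_k-\tau_i)\,\delta^{(i+1)}(V)+o(t_k)=t_k\,\delta^{(i)}(V)+o(t_k).$$
For $\sigma(y,y')\in R_k$ we have $|\kappa(y,y')|\leq i+1$. So for a.e.\ $x\in X_0$ and large $k$ each term of $S^{X_0}_{V\cap R_k}(x)$ lies between $M_{i+1}^{-1}$ and $M_{i+1}$, where $\log M_{i+1}=o(t_k)$. Thus
$$t_k^{-1}\log S^{X_0}_{V\cap R_k}(x)=\delta^{(i)}(V)+o(1).$$
If $e^{t_k}\leq n<e^{t_{k+1}}$ then $R_k\subseteq B_n\subseteq R_{k+2}$, and corollary \ref{robust}(i) gives $\delta_n^x(V)=\delta^{(i)}(V)+o(1)$. As $n\to\infty$ the index $i$ passes through all large integers, so the critical set is $\Lambda$.
\end{proof}

\section{Applications}\label{sec:app}

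\subsection{The generators}

\begin{proof}[Proof of theorem \ref{gen}]
For $\delta\in\cD$ put $\Delta=1-\delta(\Qd)$ and $t_i=c_i-\delta(\Q e_i)$. We claim that the image of $\cD$ under this affine map is the polytope
\begin{align}\label{poly}
0\leq t_i\leq c_i,\qquad\max_it_i\leq\Delta\leq\sum_it_i.
\end{align}
The bound $t_i\leq\Delta$ is (\ref{vol}) for $\Q e_i$. Now $h_\xi(\Q e_i)$ is the entropy of the coordinate $\xi_i$ given the others. By the chain rule these entropies add up to at most $H(\xi)$, whence $\Delta\leq\sum_it_i$. Each is non-negative and at most $H(\xi_i)$, so (\ref{vol}) for the $i$-th coordinate hyperplane gives $0\leq t_i\leq c_i$.

Conversely let $t_i\in[0,c_i]$ be given. Consider vectors whose $i$-th coordinate has $\lfloor c_i\ell\rfloor$ binary digits, of which $\lfloor t_i\ell\rfloor$ are marked. Let $\xi$ be uniform on those whose marked digits all vanish. Let $\xi'$ be uniform on those such that, for each $j$, the $j$-th marked digits have even sum, the sum being over the coordinates with at least $j$ marked digits. In both cases the other coordinates determine the marked digits of the $i$-th and leave the rest uniform. The vector $\xi$ loses $\sum_i\lfloor t_i\ell\rfloor$ bits of entropy, and $\xi'$ loses $\max_i\lfloor t_i\ell\rfloor$. By lemma \ref{cone}(i), with $n=2^\ell$, both extreme values of $\Delta$ in (\ref{poly}) are attained in $\cD$. The claim follows by convexity.

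For an action with critical set $\Lambda$, the minimum and maximum of $\Delta$ on $\Lambda$ are $\Delta^-=1-\beta$ and $\Delta^+=1-\alpha$. Those of $t_i$ are $t_i^-=c_i(1-\beta_i)$ and $t_i^+=c_i(1-\alpha_i)$. In this notation the conditions of the theorem are $\Delta^-\leq\Delta^+$, $0\leq t_i^-\leq t_i^+\leq c_i$ and
$$\max_it_i^+\leq\Delta^+\leq\sum_it_i^+,\qquad\max_it_i^-\leq\Delta^-\leq\min_j\Big(t_j^-+\sum_{i\neq j}t_i^+\Big).$$
They are necessary by (\ref{poly}). If they hold, then (\ref{poly}) contains the point $(\Delta^+,t_1^+,\dots,t_d^+)$. For each $j$ it also contains the point with
$$\Delta=\Delta^-,\qquad t_j=t_j^-,\qquad t_i=\min(t_i^+,\Delta^-)\ \text{ for }i\neq j.$$
Lift these $d+1$ points to $\cD$ and let $\Lambda$ be their convex hull. The extreme values of $\Delta$ and of each $t_i$ on $\Lambda$ are the prescribed ones, and theorem \ref{main}(b) supplies the action.
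\end{proof}

\subsection{Coordinate subactions}

\begin{proof}[Proof of corollary \ref{coord}]
Write $\Q^I$ for the span of the $e_i$ with $i\in I$. For any $\delta\in\Lambda$ we have $h(I)=\delta(\Qd)-\delta(\Q^{I^c})$, while $h_\xi(\Qd)-h_\xi(\Q^{I^c})=H((\xi_i)_{i\in I})$. So $h\in\mathcal{A}_d$ by lemma \ref{cone}(ii), and $h(\{i\})\leq1$ by (\ref{vol}).

Conversely, given such an $h$, approximate it within $\epsilon$ by the joint entropy function of a vector $\xi$ with rational law. Let $\eta$ be uniform on the words of length $m$ in which each value of $\xi$ occurs with frequency equal to its probability. Let $\eta_i$ be the word formed by the $i$-th coordinates. Each $(\eta_i)_{i\in I}$ is uniform on a set of words with prescribed frequencies, so its entropy is $mH((\xi_i)_{i\in I})+O(\log m)$. Moreover $\eta_i$ takes at most $e^{m(1+\epsilon)}$ values. Labelling them by consecutive integers makes $\eta$ a random vector in the cube $B_n$ with $n=\lceil e^{m(1+\epsilon)}\rceil$. Let $m\to\infty$ and $\epsilon\to0$. Lemma \ref{cone}(i) gives a $\delta\in\cD$ inducing $h$, and we apply theorem \ref{main}(b) to $\{\delta\}$.

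Finally, the set of possible $h$ is bounded and agrees with $\mathcal{A}_d$ near the origin. So it is a polytope exactly when $\mathcal{A}_d$ is polyhedral.
\end{proof}

\subsection{Directions in the plane}

\begin{proof}[Proof of corollary \ref{kakeya}]
We use cubes, so that $\alpha(v)$ and $\beta(v)$ are the minimum and maximum of $\delta(\Q v)$ on $\Lambda$. Assume (i). By lemma \ref{cone}(ii) the inequality (\ref{AK}) passes to every $\delta\in\cD$, and since $\delta(\Q^2)\leq2$ it gives $\delta(L)\geq\min_j\delta(L_j)-2\epsilon$. Taking $L=\Q v$, minimising over $\Lambda$ and letting $\epsilon\to0$ proves (ii). Clearly (ii) implies (iii).

Suppose (i) fails for $L$ and $\epsilon$. Given lines $L_1,\dots,L_k$ different from $L$, take $\xi$ violating (\ref{AK}). For each coset $\Gamma$ of $L$ meeting the range of $\xi$, choose a point $s(\Gamma)$ at random according to the law of $\xi$ given $\xi\in\Gamma$. For each outcome $s$ let $\xi_s=s(\xi+L)$. Then $H(\xi_s)=H(\xi_s+L)=H(\xi+L)>0$. The average of the laws of the $\xi_s$ is the law of $\xi$, so concavity of entropy gives $\E_sH(\xi_s+L_j)\leq H(\xi+L_j)$. Therefore $\delta=\E_sh_{\xi_s}/H(\xi+L)$ belongs to $\cE$ and satisfies
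$$\delta(\Q^2)=1,\qquad\delta(L)=0,\qquad\delta(L_j)\geq\frac{\epsilon}{1+\epsilon}\quad\text{for all }j.$$
The first equality makes (\ref{vol}) automatic, so $\delta\in\cD$. By compactness there is a single $\delta\in\cD$ with $\delta(L)=0$ and $\delta(L')\geq\epsilon/(1+\epsilon)$ for all other lines $L'$. An action with critical set $\{\delta\}$ violates (iii).
\end{proof}

\subsection{The shape of the rectangles}

\begin{proof}[Proof of theorem \ref{shape}]
Let $B(s,t)$ be the rectangle with half-sides $2^{\lfloor s\rfloor}-1$ and $2^{\lfloor t\rfloor}-1$. By monotonicity of the sums, an action has the function $D$ exactly when for all $s,t>0$
\begin{align}\label{Dlim}
\ell^{-1}\log_2S_{B(\ell s,\ell t)}\to D(s,t)\quad\text{a.e.\ as }\ell\to\infty.
\end{align}

Suppose this holds. Then $D$ is homogeneous and non-decreasing, and it is $1$-Lipschitz in each variable by lemma \ref{compare}. Let $s\leq s'$ and $t\leq t'$. The partitions $\cP_{s,t}=\cP(\Q^2,B(\ell s,\ell t))$ are dyadic grids. Both $\cP_{s,t'}$ and $\cP_{s',t}$ refine $\cP_{s',t'}$, and their common refinement is $\cP_{s,t}$. So submodularity of entropy gives, for any $\xi$,
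$$H(\xi\mid\cP_{s,t})+H(\xi\mid\cP_{s',t'})\geq H(\xi\mid\cP_{s,t'})+H(\xi\mid\cP_{s',t}).$$
Apply proposition \ref{model} with $B=B(\ell s',\ell t')$, taking for $A$ a set of positive measure on which the four relevant limits in (\ref{Dlim}) are uniform. Letting $\ell\to\infty$ we find
$$D(s,t)+D(s',t')\geq D(s,t')+D(s',t).$$
Put $\phi(t)=D(1,t)$. Taking $s=1$, $s'=\lambda>1$ and $t'=\lambda t$, this becomes
$$(1+\lambda)\phi(t)\geq\phi(\lambda t)+\lambda\phi(t/\lambda),$$
with equality for affine functions. If $\phi$ minus one of its chords had a negative minimum, this inequality would fail at the leftmost minimum point for $\lambda$ near $1$. So $\phi$ is concave, and by homogeneity so is $D$.

Conversely let $D$ have the stated properties. The non-negative, non-decreasing, concave function $\phi$ can be written as $a+bt+\int\min(t,\rho)\,dm(\rho)$, where $a,b\geq0$ and $m=-\phi''$ is a measure on $(0,\infty)$. So
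$$D(s,t)=as+bt+\int\min(t,\rho s)\,dm(\rho).$$
Each of $s$, $t$ and $\min(t,\rho s)$ is the distribution function of a measure on a ray. Hence $D(s,t)=\pi([0,s]\times[0,t])$ for a measure $\pi$ on $[0,\infty)^2$. By the Lipschitz condition both marginals of $\pi$ are dominated by Lebesgue measure on $(0,\infty)$.

Let $I_0=\{0\}$ and $I_k=((k-1)^3,k^3]$ for $k\geq1$, and put
$$N_{k,l}=\max\big(\lfloor\pi(I_k\times I_l)\rfloor-1,\,0\big).$$
For $k\geq1$ both $\sum_lN_{k,l}$ and $\sum_lN_{l,k}$ are at most $|I_k|-1$, the number of integers in the interior of $I_k$. So for each $(k,l)$ we can choose $N_{k,l}$ vectors $(2^i,2^j)$, with $i$ interior to $I_k$ and $j$ interior to $I_l$, in such a way that no exponent is used twice in the same coordinate. Here the first entry is to be replaced by $0$ if $k=0$, and the second if $l=0$.

Apply lemma \ref{build}, with $Z$ a point, to the sets $\{0,v\}$ for the chosen vectors $v$, padded with copies of $\{0\}$ if there are only finitely many. Its hypothesis holds by uniqueness of binary expansions. Let $k,l\geq1$. The exponent $k^3$ is unused, so $|\sigma(y,y')_1|<2^{k^3}$ exactly when $y$ and $y'$ agree at all vectors with first exponent greater than $k^3$. The same applies to the second coordinate. Therefore
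$$\log_2S^{X_0}_{B(k^3,l^3)}=\sum_{k'\leq k,\ l'\leq l}N_{k',l'}=D(k^3,l^3)+O(kl)$$
on $X_0$. When $k^3\sim\ell s$ and $l^3\sim\ell t$ the error is $O(\ell^{2/3})$. Monotonicity, corollary \ref{robust}(i) and theorem \ref{main}(a) now give (\ref{Dlim}).
\end{proof}

\section{Further Questions}

Theorem \ref{main} reduces the comparison of subactions to a problem about finite random vectors, and corollary \ref{kakeya} shows that this problem is a hard one even in the plane. One can also read the corollary in the other direction. Non-singular actions carry structure, such as ergodic decompositions and induced actions, which is not visible for a single random vector, and it would be interesting to know whether it yields new cases of (\ref{AK}).

For $d\geq3$ the argument of theorem \ref{shape} still shows that the dependence on the weights is supermodular. We do not know which functions occur, or whether entropy inequalities beyond Shannon's appear already for $d=3$.

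Finally, lemma \ref{compare} and proposition \ref{model} depend mainly on the doubling of rectangles, whereas proposition \ref{digits} uses linear algebra in an essential way. This leaves open the question of what replaces $\cD$ for a nilpotent group. For the Heisenberg group one may ask how the dimensions of the two generators constrain that of their commutator.

\end{document}
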